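# Positive transmutation kernels for Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmutation kernel between two families of Koornwinder polynomials is their matrix of connection coefficients. We determine when it is nonnegative. For an arbitrary change of the four Askey–Wilson parameters, a complete classification is obtained for real parameters as soon as the rank exceeds an explicit bound, and for complex parameters in large rank. For a change of one real parameter the exact condition is found in every rank. It is governed by a $q$-analogue of the Wallach set. On this set the dual transmutation kernel, a non-symmetric Poisson kernel, is also positive. Both kernels give positive transmutation formulas for little $q$-Jacobi functions in several variables.

## 1. Introduction

A Jacobi polynomial with parameters $(\alpha+h,\beta)$, $h\ge0$, is a nonnegative combination of Jacobi polynomials with parameters $(\alpha,\beta)$. Likewise, Jacobi functions with different parameters are linked by fractional integrals with positive kernels. The sign is what makes such formulas useful, since it carries inequalities from one parameter value to another. For the problem of deciding when connection coefficients are nonnegative, see Askey [2, Lecture 7] and Askey and Gasper [3].

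For $q$-analogues, the connection coefficients in one variable were computed by Askey and Wilson [4, §6]. Koelink and Rosengren [11] found the transmutation kernel and the dual transmutation kernel for the little $q$-Jacobi function transform. They observed that the first is a limit of Askey–Wilson connection coefficients and that the second is analogous to a Poisson kernel, and they asked about other members of the Askey–Wilson function scheme. Here we consider both kernels for the polynomials at the top of the scheme, in any number of variables, and we ask for their sign.

Fix $0<q,t<1$ and put $(z)_\infty=\prod_{j\ge0}(1-zq^j)$. Several arguments, or signs $\pm$, indicate a product. We call $\mathbf a=(a,b,c,d)$ *admissible* if its entries lie in the open unit disc and the non-real ones occur in conjugate pairs. Let $\mathcal A_n$ be the algebra of Laurent polynomials in $x_1,\dots,x_n$ that are invariant under permutations and inversions of the variables. The monic Koornwinder polynomials $K_\lambda(x;\mathbf a)$ of rank $n$ [12] are indexed by partitions with at most $n$ parts. They form a basis of $\mathcal A_n$ which is orthogonal on the torus $\mathbb T^n$ for the weight

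$$
\prod_{i}\frac{(x_i^{\pm2})_\infty}{(ax_i^{\pm1},bx_i^{\pm1},cx_i^{\pm1},dx_i^{\pm1})_\infty}
\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1})_\infty}{(tx_i^{\pm1}x_j^{\pm1})_\infty}.
$$

They are symmetric in $a,b,c,d$. The *transmutation kernel* $C(\mathbf a',\mathbf a)$ is defined by

$$
K_\lambda(x;\mathbf a')=\sum_\mu C_{\lambda\mu}(\mathbf a',\mathbf a)\,K_\mu(x;\mathbf a),
$$

and it satisfies the product formula

$$
C(\mathbf a'',\mathbf a)=C(\mathbf a'',\mathbf a')\,C(\mathbf a',\mathbf a).\tag{1.1}
$$

We write $C(\mathbf a',\mathbf a)\ge0$ if all entries are nonnegative.

Our aim is to decide when this holds. In one variable, shrinking a positive parameter always gives a nonnegative kernel. In higher rank the allowed ratios form the set

$$
\mathcal W_n=\{1,t,\dots,t^{n-2}\}\cup(-\infty,t^{n-1}],
$$

a $q$-analogue of the Wallach set in Gindikin's theorem on Riesz distributions [8, Ch. VII]. As the rank grows the gaps take over, and the problem becomes rigid enough to be solved for all four parameters at once.

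The closest earlier results are the following. Rains [17, 19] obtained formulas for the connection coefficients. They are products for the shifts $d\mapsto td$ and $d\mapsto d/q$, and in general they are sums whose sign is not apparent. At $q=1$, Rösler and Voit [21, 22] showed that a set slightly larger than the Wallach set gives necessary conditions for positive Sonine formulas, and for nonnegative connection coefficients of multivariable Jacobi and Laguerre polynomials. Their positive results for general multiplicity concern the analogue of the ratios $t^j$, and rest on a formula of Baker and Forrester [5]. Our tools are Okounkov's interpolation polynomials [16], an integral operator of Rains [18], and the method of removing poles, which goes back to [1] and was adapted to Macdonald polynomials by Matveev [14].

The results are stated in §2. In §3 we treat the change of one parameter, using a recursion that lowers the rank. The classification is proved in §4, and the dual kernel is studied in §5. In §6 we pass to little $q$-Jacobi functions.

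We write $\mathbb N=\{0,1,\dots\}$, $\delta=(n-1,\dots,1,0)$, $\tau=t^{n-1}$ and

$$
(z)_{\lambda/\mu}=\prod_{(i,j)\in\lambda/\mu}(1-zq^{j-1}t^{1-i}),\qquad (z)_\lambda=(z)_{\lambda/0}.
$$

A superscript $(n)$ shows the rank when this is needed. The Macdonald polynomials $P_\lambda$, the skew functions $P_{\lambda/\mu}$ and $Q_{\lambda/\mu}$, and the nonnegative branching and Pieri coefficients $\psi_{\lambda/\mu}$ and $\varphi_{\lambda/\mu}$ are those of [13, Ch. VI]. The function $Q_{\lambda/\mu}$ is a positive multiple of $P_{\lambda/\mu}$. For tuples $\mathbf a,\mathbf a'$, or single numbers, $f[\mathbf a,\mathbf a']$ is the image of a symmetric function $f$ under $p_k\mapsto(\sum a_i^k-\sum a_i'^k)/(1-t^k)$. From [13, Ch. VI] we have

$$
P_\lambda(t^\delta)=(t^n)_\lambda\,P_\lambda[1,0],\qquad P_\lambda[1,0]>0,\tag{1.2}
$$

$$
P_\mu(x)\prod_{i=1}^nF(x_i)=\sum_\lambda Q_{\lambda/\mu}[\mathbf a,\mathbf a']\,P_\lambda(x),
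\qquad F(\xi)=\prod_k\frac{(a_k'\xi)_\infty}{(a_k\xi)_\infty}.\tag{1.3}
$$

## 2. Statement of main results

We say that $\mathbf a'$ *descends from* $\mathbf a$ if the entries can be ordered so that, for each $i$, one of the following holds:

- $a_i'=a_i$;
- $a_i>0$ and $a_i'\in a_it^{\mathbb N}$;
- $a_i\ge0\ge a_i'$;
- $a_i<0$ and $a_i'\in a_iq^{-\mathbb N}$.

Our main result is the following classification. It is proved in §4.

**Theorem 2.1.** *Let $\mathbf a$ and $\mathbf a'$ be admissible.*

*(i) If $\mathbf a'$ descends from $\mathbf a$, then $C(\mathbf a',\mathbf a)\ge0$ in every rank.*

*(ii) Suppose that all eight parameters are real. Let $n_+$ be the number of positive entries of $\mathbf a$, and let $L$ be the least positive integer such that $t^L|z|<|z'|$ for all nonzero $z,z'$ among the eight parameters. If $C(\mathbf a',\mathbf a)\ge0$ in one rank $n>n_+L$, then $\mathbf a'$ descends from $\mathbf a$.*

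*(iii) In general, if $C(\mathbf a',\mathbf a)\ge0$ in infinitely many ranks, then $\mathbf a'$ descends from $\mathbf a$.*

For instance, suppose that the parameters are real and that their nonzero moduli differ by a factor less than $1/t$. Then the problem is solved in every rank $n\ge5$.

When only one parameter is changed, no restriction on the rank is needed.

**Theorem 2.2.** *Let $\mathbf a=(a,b,c,d)$ and $\mathbf a'=(a,b,c,d')$ be admissible, with $d$ and $d'$ real. In each rank $n$ the following are equivalent.*

*(a) $C(\mathbf a',\mathbf a)\ge0$.*

*(b) $C_{\lambda0}(\mathbf a',\mathbf a)\ge0$ for all $\lambda$.*

*(c) Either $d>0$ and $d'/d\in\mathcal W_n$, or $d=0\ge d'$, or $d<0$ and $d'/d\in q^{-\mathbb N}$.*

For $d>0$ the proof gives a formula for the kernel as a sum of nonnegative products. The theorem also shows that the bound in Theorem 2.1(ii) cannot be lowered in general. Take $\mathbf a=(0,0,0,d)$ and $\mathbf a'=(0,0,0,ud)$ with $d>0$ and $t^L<u<t^{L-1}$. Then $\mathbf a'$ does not descend from $\mathbf a$, but the kernel is nonnegative for all $n\le L$.

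Next we consider the dual kernel, which acts on the variable instead of the degree.

**Theorem 2.3.** *(i) Let $(a,b,0,0)$ be admissible, and let $r>0$ with $r^2\in\mathcal W_n$. For each $x\in\mathbb T^n$ there is a probability measure $\Pi_r^{a,b}(x,\cdot)$ on $\mathbb T^n$ such that*

$$
\int K_\lambda(y;a,b,c,d)\,\Pi_r^{a,b}(x,dy)
=r^{|\lambda|}\frac{(\tau ab)_\lambda}{(\tau abr^2)_\lambda}\,K_\lambda(x;ar,br,c/r,d/r)\tag{2.1}
$$

*for all $\lambda$ and all $c,d$ with $|abcd|<1$.*

*(ii) Fix $\theta$ and $h$ with $0<h<(n-1)\theta$ and $h\notin\theta\mathbb N$. Put $t=q^\theta$, $r^2=q^h$ and $a=b=q^{1/2}$. If $q$ is close to $1$, there is no such measure at $x=(-1,\dots,-1)$.*

For $c=d=0$, formula (2.1) identifies $\Pi_r^{a,b}$ with a non-symmetric Poisson kernel for the multivariable Al-Salam–Chihara polynomials. For $n=1$ it is the transition kernel of the Askey–Wilson processes [6]; see also [10]. The operator in (2.1) is a degenerate case of the one given by Rains's interpolation kernel [20], and the recursion in §5 is the counterpart of his branching rule. What we add is the analysis of its sign.

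Finally, for $0<a,b<1$ we define the little $q$-Jacobi function in $n$ variables by

$$
\phi_z(x;a,b)=\sum_\mu g_\mu\,\frac{b^{|\mu|}I_\mu(z;a)}{(\tau ab)_\mu}\,P_\mu(x),\qquad
g_\mu=\frac1{P_\mu(t^{-\delta})}\prod_{(i,j)\in\mu}\frac{q^{j-1}}{1-q^{\mu_i-j+1}t^{\mu_j'-i}},\tag{2.2}
$$

where $I_\mu$ is the interpolation polynomial (3.1). The series converges for small $x$. For $n=1$ it is the function ${}_2\varphi_1(az,a/z;ab;q,-bx/a)$ of [11].

Fix $y>0$, and for weakly decreasing $\lambda\in\mathbb Z^n$ put $x_\lambda=yq^\lambda t^\delta$. For $0<u\le1$ define $E_{\nu\lambda}(u)$ and $W_{\lambda\nu}$ by

$$
P_\lambda(x)\prod_i\frac{(ux_i)_\infty}{(x_i)_\infty}=\sum_\nu E_{\nu\lambda}(u)P_\nu(x),\qquad
W_{\lambda\nu}=E_{\nu\lambda}(u)\frac{P_\nu(abt^\delta)}{P_\lambda(abt^\delta)}\prod_i\frac{(abt^{n-i})_\infty}{(abut^{n-i})_\infty}.\tag{2.3}
$$

**Theorem 2.4.** *(i) If $x_\lambda$ is sufficiently small, then*

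$$
\phi_z(x_\lambda/u;a,bu)=\sum_\nu W_{\lambda\nu}\,\phi_z(x_\nu;a,b).
$$

*The rows of $W$ sum to $1$, and $W\ge0$ if and only if $u\in\mathcal W_n$.*

*(ii) If $r>0$, $r^2\in\mathcal W_n$, $z\in\mathbb T^n$ and $x$ is sufficiently small, then*

$$
\phi_z(x;ar,br)=\int\phi_w(x;a,b)\,\Pi_r^{a,b}(z,dw).
$$

For $n=1$, part (i) is the case $r=1$ of the transmutation formula behind [11, Thm. 2.2]. Part (ii) is the expansion considered in [11, Thm. 2.1], with the Poisson parameter equal to $1$.

Some questions are left open. We do not classify changes of several parameters in ranks $n\le n_+L$, we do not find the exact range of $r$ in Theorem 2.3 for fixed $q$, and we keep $q$ and $t$ the same in the two families.

## 3. The transmutation kernel

In this section we prove Theorem 2.2. We first collect the facts we need about Okounkov's interpolation polynomials. We use the normalisation

$$
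I_\mu(x;s)=(\tau s)^{|\mu|}P_\mu^*(x_1/st^{n-1},\dots,x_n/s;q,t,s).
$$

These polynomials form a basis of $\mathcal A_n$, and by [16, Thm. 5.2]

$$
I_\mu(x;s)=\sum_R\psi_R\prod_{(i,j)\in\mu}\bigl(x_{R(i,j)}+x_{R(i,j)}^{-1}-s_{ij}-s_{ij}^{-1}\bigr),
\qquad s_{ij}=sq^{j-1}t^{n+1-i-R(i,j)}.\tag{3.1}
$$

The sum is over reverse tableaux of shape $\mu$ with entries at most $n$. The weights $\psi_R$ are nonnegative and sum to $P_\mu(1,\dots,1)$.

Put

$$
J_\mu(\lambda;\sigma)=s^{|\mu|}I_\mu(sq^\lambda t^\delta;s),\qquad\sigma=qs^2 .
$$

This is a polynomial in $\sigma$, and it vanishes unless $\mu\subseteq\lambda$. By [16, §1], $J_\mu(\mu;\sigma)$ is a nonzero constant times

$$
\Gamma_\mu(\sigma)=\prod_{(i,j)\in\mu}\bigl(1-\sigma q^{\mu_i+j-2}t^{2n-i-\mu_j'}\bigr).
$$

The function $\Gamma_\mu$ has no zeros in $|\sigma|<1$ and is positive on $(-1,1)$.

By [16, §2] we have $I_\mu^{(n)}(x',s;s)=I_\mu^{(n-1)}(x';st)$, where $x'=(x_1,\dots,x_{n-1})$ and the right side is read as $0$ if $\mu_n>0$. We also have $I_{\mu+1^n}(x;s)=I_\mu(x;sq)\prod_i(x_i+x_i^{-1}-s-s^{-1})$. Consequently,

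$$
J_\mu^{(n)}(\lambda;\sigma)=t^{-|\mu|}J_\mu^{(n-1)}(\lambda;t^2\sigma)\qquad(\lambda_n=0),\tag{3.2}
$$

$$
J_{\mu+1^n}(\lambda+1^n;\sigma)=q^{-|\lambda|-|\mu|-n}\,t^{-\binom n2}\,\varepsilon_\lambda(\sigma)\,J_\mu(\lambda;q^2\sigma),\tag{3.3}
$$

where $\varepsilon_\lambda(\sigma)=\prod_i(1-q^{\lambda_i+1}t^{n-i})(1-\sigma q^{\lambda_i}t^{n-i})$.

Okounkov's binomial formula [16, §7], combined with the evaluation formula for Koornwinder polynomials [7, 23], reads

$$
K_\lambda(x;\mathbf a)=\sum_{\mu\subseteq\lambda}a^{-|\lambda/\mu|}(\tau ab,\tau ac,\tau ad)_{\lambda/\mu}\,
\frac{k_\lambda(\sigma)J_\mu(\lambda;\sigma)}{k_\mu(\sigma)J_\mu(\mu;\sigma)}\,I_\mu(x;a).\tag{3.4}
$$

Here $\sigma=abcd$ and $k_\lambda(\sigma)=P_\lambda(t^{-\delta})/\Gamma_\lambda(\sigma)$. The denominator $k_\mu(\sigma)J_\mu(\mu;\sigma)$ is independent of $\sigma$. Together with the symmetry in the parameters, this shows that $\Gamma_\lambda(\sigma)K_\lambda$ is a polynomial in $a,b,c,d$. So $K_\lambda$ is defined whenever $|\sigma|<1$, and identities proved for generic parameters extend by continuity.

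The last fact is the $q$-integral representation [16, Thm. 3.1]. Write $\nu\prec\lambda$ for $\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\nu_{n-1}\ge\lambda_n$. For $\mu_n=0$ we have

$$
\sum_{\nu\prec\lambda}w_{\lambda\nu}(\sigma)\,J_\mu^{(n-1)}(\nu;t\sigma)
=t^{|\mu|}\frac{(\tau)_\mu}{(t\tau)_\mu}\,J_\mu^{(n)}(\lambda;\sigma).\tag{3.5}
$$

The weights $w_{\lambda\nu}(\sigma)$ sum to $1$ and are proportional to

$$
\psi_{\lambda/\nu}\,P_\nu(t^{-1},\dots,t^{1-n})
\prod_{i\le j<n}\bigl(1-\sigma q^{\nu_i+\nu_j-1}t^{2n-i-j-1}\bigr)
\prod_{i\le n,\ j<n}\frac{(\sigma q^{\lambda_i+\nu_j}t^{2n-i-j-1})_\infty}{(\sigma q^{\lambda_i+\nu_j-1}t^{2n-i-j})_\infty}.\tag{3.6}
$$

Indeed, for $t\in q^{2\mathbb N+1}$ Okounkov's integral at the point $q^\lambda$ is this finite sum. The identity is rational in $t$, so it holds in general. Note that the weights are positive if $\lambda_n\ge1$ and $-1<\sigma<1$.

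We now turn to the kernel. Define $N_{\lambda\kappa}=N_{\lambda\kappa}(\sigma,u,A)$, for $\kappa\subseteq\lambda$, by the triangular system

$$
\sum_{\kappa\subseteq\lambda}N_{\lambda\kappa}\,J_\mu(\kappa;\sigma)=\frac{(A)_\mu}{(uA)_\mu}\,J_\mu(\lambda;u\sigma)\qquad\text{for all }\mu.\tag{3.7}
$$

It is a rational function, regular when $|\sigma|<1$ and $(uA)_\lambda\ne0$. The first lemma shows that the dependence on $A$ is elementary. The function $B$ in it is a degenerate case of the binomial coefficient of Rains [19]; we include a short derivation.

**Lemma 3.1.** *There is a rational function $B_{\lambda\kappa}(\sigma,u)$, regular for $|\sigma|<1$ and independent of $A$, such that*

$$
N_{\lambda\kappa}(\sigma,u,A)=A^{|\lambda/\kappa|}\,(\tau^2\sigma/A)_{\lambda/\kappa}\,\frac{(A)_\kappa}{(uA)_\lambda}\,B_{\lambda\kappa}(\sigma,u).\tag{3.8}
$$

*For $\mathbf a'=(a,b,c,ud)$ and $\sigma=abcd$, the entry $C_{\lambda\kappa}(\mathbf a',\mathbf a)$ vanishes unless $\kappa\subseteq\lambda$, and then*

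$$
C_{\lambda\kappa}(\mathbf a',\mathbf a)=d^{|\lambda/\kappa|}(\tau ab,\tau ac,\tau bc)_{\lambda/\kappa}\,
\frac{P_\lambda(t^\delta)\,\Gamma_\kappa(\sigma)}{P_\kappa(t^\delta)\,\Gamma_\lambda(u\sigma)}\,B_{\lambda\kappa}(\sigma,u).\tag{3.9}
$$

*Moreover, $B_{\lambda0}(\sigma,u)=(u)_\lambda/(\tau^2\sigma)_\lambda$.*

*Proof.* Compare the coefficients of $I_\mu(x;a)$ in (3.4) for the two parameter sets. With $A=\tau ad$ this gives

$$
C_{\lambda\kappa}=N_{\lambda\kappa}(\sigma,u,A)\,a^{-|\lambda/\kappa|}(\tau ab,\tau ac)_{\lambda/\kappa}\,
\frac{(uA)_\lambda\,k_\lambda(u\sigma)}{(A)_\kappa\,k_\kappa(\sigma)}.
$$

Define $B$ by (3.8), allowing it for the moment to depend on $A$. Since $\tau^2\sigma/A=\tau bc$, we obtain (3.9) with $B$ taken at $A=\tau ad$. Everything else in (3.9) is symmetric in $a$ and $b$, so $B$ has the same value at $A=\tau bd$. The quantities $\sigma,u,ad,bd$ are independent variables. Hence $B$ does not depend on $A$. Regularity follows by choosing $A$ generic.

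For $A=1$ the right side of (3.7) vanishes unless $\mu=0$, so $N_{\lambda0}(\sigma,u,1)=1$. This gives $B_{\lambda0}$. ∎

The second lemma gives three reductions. The third one lowers the rank by one and divides $u$ by $t$, which is the source of the set $\mathcal W_n$.

**Lemma 3.2.** *The following identities of rational functions hold.*

*(i) If $\lambda_n=0$, then $B^{(n)}_{\lambda\kappa}(\sigma,u)=B^{(n-1)}_{\lambda\kappa}(t^2\sigma,u)$.*

*(ii) $B_{\lambda+1^n,\kappa+1^n}(\sigma,u)=\dfrac{\varepsilon_\lambda(u\sigma)}{\varepsilon_\kappa(\sigma)}\,B_{\lambda\kappa}(q^2\sigma,u)$.*

*(iii) If $\kappa_n=0$, then*

$$
N^{(n)}_{\lambda\kappa}(\sigma,u,\tau)=\sum_{\nu\prec\lambda}w_{\lambda\nu}(u\sigma)\,N^{(n-1)}_{\nu\kappa}(t^2\sigma,u/t,t\tau).\tag{3.10}
$$

*Proof.* By (3.2), the system (3.7) with $\lambda_n=0$ is the system of rank $n-1$ with $\sigma$ replaced by $t^2\sigma$. The product $\tau^2\sigma$ in (3.8) is unchanged by this, and (i) follows.

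For (ii), take (3.7) for $\lambda+1^n$ and $\mu+1^n$. Only partitions containing $1^n$ contribute to the sum. By (3.3) and $(A)_{\mu+1^n}=(A)_{1^n}(qA)_\mu$ we get

$$
N_{\lambda+1^n,\kappa+1^n}(\sigma,u,A)=q^{-|\lambda/\kappa|}\,
\frac{\varepsilon_\lambda(u\sigma)\,(A)_{1^n}}{\varepsilon_\kappa(\sigma)\,(uA)_{1^n}}\,N_{\lambda\kappa}(q^2\sigma,u,qA).
$$

Now substitute (3.8).

For (iii), let $N'_\kappa$ be the right side of (3.10) if $\kappa_n=0$, and let $N'_\kappa=0$ otherwise. It suffices to check that $N'$ solves (3.7) with $A=\tau$. If $\mu_n>0$ both sides vanish, because $(\tau)_\mu=0$. If $\mu_n=0$, we use (3.2), then (3.7) in rank $n-1$, and then (3.5):

$$
\sum_\kappa N'_\kappa\,J^{(n)}_\mu(\kappa;\sigma)
=t^{-|\mu|}\frac{(t\tau)_\mu}{(u\tau)_\mu}\sum_{\nu\prec\lambda}w_{\lambda\nu}(u\sigma)\,J_\mu^{(n-1)}(\nu;tu\sigma)
=\frac{(\tau)_\mu}{(u\tau)_\mu}\,J_\mu^{(n)}(\lambda;u\sigma).\qquad∎
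$$

**Proposition 3.3.** *If $u\in\mathcal W_n$ and $\sigma,u\sigma\in(-1,1)$, then $B^{(n)}_{\lambda\kappa}(\sigma,u)\ge0$.*

*Proof.* For $u=1$ the matrices $N$ and $B$ are the identity, so let $u<1$. By Lemma 3.2(ii) we may assume that $\kappa_n=0$. For $n=1$ the claim then follows from the formula for $B_{\lambda0}$.

Let $n\ge2$ and use induction on $n$. Both $u$ and $u/t$ belong to $\mathcal W_{n-1}$. If $\lambda_n=0$, apply Lemma 3.2(i). If $\lambda_n\ge1$, apply (3.10), in which the weights are positive. By (3.8), the factors that convert $B$ into $N$ on the two sides of (3.10) are

$$
\tau^{|\lambda/\kappa|}\,(\tau\sigma)_{\lambda/\kappa}\,\frac{(\tau)_\kappa}{(u\tau)_\lambda}
\qquad\text{and}\qquad
(t\tau)^{|\nu/\kappa|}\,(\tau\sigma/t)_{\nu/\kappa}\,\frac{(t\tau)_\kappa}{(u\tau)_\nu}.
$$

They are positive, since $u<1$, $\sigma<1$, and $\kappa$ and $\nu$ have at most $n-1$ parts. The induction hypothesis applies to $B^{(n-1)}_{\nu\kappa}(t^2\sigma,u/t)$, and this completes the proof. ∎

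*Proof of Theorem 2.2.* The numbers $ab,ac,bc$ lie in the unit disc and are permuted by conjugation. Hence $(\tau ab,\tau ac,\tau bc)_{\lambda/\kappa}>0$.

It is trivial that (a) implies (b). Assume (b). By Lemma 3.1, $C_{\lambda0}$ is a positive multiple of

$$
\prod_{(i,j)\in\lambda}\bigl(d-d'q^{j-1}t^{1-i}\bigr).
$$

Let $d\ge0$ and take $\lambda=1^k$ for $k=1,\dots,n$. Either one of the factors $d-d't^{1-i}$, $i\le n$, vanishes, or all of them are positive. This is condition (c). Let $d<0$ and take $\lambda=(k)$ for $k=1,2,\dots$. The factors $d-d'q^{j-1}$ are eventually negative, so one of them must vanish. Again we get (c).

Assume (c). If $d>0$, then (a) follows from (3.9) and Proposition 3.3. The case $d=0$ follows by letting $d\downarrow0$ with $d'\le0$ fixed.

For $d<0$ we use Mimachi's identity [15],

$$
\prod_{i=1}^n\prod_{j=1}^m\bigl(x_i+x_i^{-1}-y_j-y_j^{-1}\bigr)
=\sum_{\lambda\subseteq m^n}(-1)^{|\tilde\lambda|}K_\lambda(x;\mathbf a)\,\widehat K_{\tilde\lambda}(y;\mathbf a).
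$$

Here $\tilde\lambda=(n-\lambda_m',\dots,n-\lambda_1')$, and $\widehat K$ is the Koornwinder polynomial of rank $m$ with $q$ and $t$ interchanged. The left side does not depend on $\mathbf a$. Compare the expansions for $\mathbf a$ and $\mathbf a'$, and use $\widehat K_\nu(-y;\mathbf a)=(-1)^{|\nu|}\widehat K_\nu(y;-\mathbf a)$. This gives

$$
\widehat K_{\tilde\mu}(y;-\mathbf a)=\sum_{\lambda\subseteq m^n}C_{\lambda\mu}(\mathbf a',\mathbf a)\,\widehat K_{\tilde\lambda}(y;-\mathbf a').
$$

We have $-d'>0$ and $d/d'\in q^{\mathbb N}$. So these coefficients are nonnegative by the case already proved, with $q$ and $t$ interchanged. Since $m$ is arbitrary, (a) follows. ∎

We also need the value of $B$ at $\sigma=0$.

**Lemma 3.4.** *We have $B_{\lambda\kappa}(0,u)=P_{\lambda/\kappa}[1,u]\,P_\kappa[1,0]/P_\lambda[1,0]$. Equivalently,*

$$
C_{\lambda\kappa}\bigl((0,0,0,d'),(0,0,0,d)\bigr)=(t^n)_{\lambda/\kappa}\,P_{\lambda/\kappa}[d,d'].\tag{3.11}
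$$

*Proof.* The two statements are equivalent by (3.9) and (1.2). By Lemma 3.2(i) we may assume that $\lambda_n=0$. For $u=t$ and $\sigma=0$, formulas (3.10) and (3.6) give

$$
N_{\lambda\kappa}(0,t,\tau)=w_{\lambda\kappa}(0)=\psi_{\lambda/\kappa}\,\frac{P_\kappa(t^{-1},\dots,t^{1-n})}{P_\lambda(t^{-\delta})}.
$$

Since $\psi_{\lambda/\kappa}=P_{\lambda/\kappa}[1,t]$, formulas (3.8) and (1.2) turn this into the claim for $u=t$. By (1.1), formula (3.11) then holds for $d'=t^md$, $m\in\mathbb N$. Both sides are rational in $d'$, so it holds in general. ∎

In particular, $P_{\lambda/\kappa}[1,u]\ge0$ for all $\lambda$ with at most $n$ parts if and only if $u\in\mathcal W_n$. This special case would also follow from the conjectured nonnegativity of the structure constants of Macdonald polynomials (see [14]), which we do not use.

## 4. The classification

In this section we prove Theorem 2.1. We start by letting the degree tend to infinity in a fixed rank. Put $\omega_\lambda=(t^n)_\lambda\prod_i(q^{\lambda_i+1}t^{n-i})_\infty$, which is positive.

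**Lemma 4.1.** *For parameters in the open unit disc,*

$$
\lim_{M\to\infty}C_{\lambda+M^n,\,\kappa+M^n}(\mathbf a',\mathbf a)=\frac{\omega_\lambda}{\omega_\kappa}\,P_{\lambda/\kappa}[\mathbf a,\mathbf a'].
$$

*Proof.* Both sides are triangular with respect to inclusion, and both satisfy the product formula (1.1). So it suffices to change one parameter, say $d$ into $d'\ne d$. Interchanging $d$ and $d'$ inverts the matrices on both sides. Hence we may assume that $d\ne0$ and write $d'=ud$.

Iterating Lemma 3.2(ii) gives

$$
B_{\lambda+M^n,\kappa+M^n}(\sigma,u)=B_{\lambda\kappa}(q^{2M}\sigma,u)\prod_{i=1}^n
\frac{(q^{\lambda_i+1}t^{n-i},\,u\sigma q^{M-1+\lambda_i}t^{n-i};q)_M}{(q^{\kappa_i+1}t^{n-i},\,\sigma q^{M-1+\kappa_i}t^{n-i};q)_M},
$$

where $(z;q)_M=(z)_\infty/(zq^M)_\infty$. Insert this in (3.9). The quotient of principal specialisations does not depend on $M$. The factor $(\tau ab,\tau ac,\tau bc)$ for the shifted skew diagram tends to $1$. So do the two $\Gamma$'s, since each has $O(M)$ factors of the form $1-O(q^M)$. The limit now follows from Lemma 3.4 and (1.2). ∎

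We call a power series $F$ with $F(0)=1$ *$n$-positive* if $F(x_1)\cdots F(x_n)$ has nonnegative coefficients in the basis $P_\lambda(x_1,\dots,x_n)$. Setting variables equal to zero, we see that such an $F$ is $m$-positive for all $m\le n$. In particular, its Taylor coefficients are nonnegative. By Lemma 4.1 with $\kappa=0$, and by (1.3),

$$
C(\mathbf a',\mathbf a)\ge0\text{ in rank }n\quad\Longrightarrow\quad
F(\xi)=\prod_{k=1}^4\frac{(a_k'\xi)_\infty}{(a_k\xi)_\infty}\text{ is $n$-positive}.\tag{4.1}
$$

The next lemma is a finite-rank form of the pole removal in [1, 14]. It shows that each removal costs one variable.

**Lemma 4.2.** *Let $F$ be $n$-positive, $n\ge2$, with radius of convergence $1/\alpha\in(0,\infty)$. Suppose that $F(\xi)\to\infty$ as $\xi\uparrow1/\alpha$. Then $F(\xi)(\alpha\xi)_\infty/(t\alpha\xi)_\infty$ is $(n-1)$-positive.*

*Proof.* Write $\prod_iF(x_i)=\sum f_\lambda P_\lambda(x)$, with $f_\lambda\ge0$. Put $x_n=\xi$ and compare the coefficients of $P_\nu(x')$ by means of the branching rule. For $0<\xi<1/\alpha$ we obtain

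$$
F(\xi)f_\nu=\sum_{\mu}\sum_{m\ge\nu_1}f_{(m,\mu)}\,\psi_{(m,\mu)/\nu}\,\xi^{m+|\mu|-|\nu|}.\tag{4.2}
$$

Here $\mu$ runs over the finitely many partitions for which $\nu/\mu$ is a horizontal strip. The product formulas for $\psi$ and $\varphi$ in [13, VI.6, Ex. 2] show that

$$
\psi_{(m,\mu)/\mu}=1,\qquad \lim_{m\to\infty}\psi_{(m,\mu)/\nu}=\varphi_{\nu/\mu}.
$$

Let $S_\mu(\xi)=F(\xi)^{-1}\sum_{m\ge\mu_1}f_{(m,\mu)}\xi^{m+|\mu|}$. Taking $\nu=\mu$ in (4.2) gives $0\le S_\mu(\xi)\le\xi^{|\mu|}f_\mu$. So there is a sequence $\xi\uparrow1/\alpha$ along which every $S_\mu(\xi)$ has a limit $s_\mu\ge0$.

Divide (4.2) by $F(\xi)$ and pass to this limit. Since $F(\xi)\to\infty$, any bounded range of $m$ contributes nothing. Thus $f_\nu=\alpha^{|\nu|}\sum_\mu\varphi_{\nu/\mu}s_\mu$. By the Pieri rule this means that

$$
\prod_{i<n}F(x_i)=\prod_{i<n}\frac{(t\alpha x_i)_\infty}{(\alpha x_i)_\infty}\;\sum_\mu\alpha^{|\mu|}s_\mu P_\mu(x'),
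$$

which is the assertion. ∎

*Proof of Theorem 2.1.* For (i), change the real entries one at a time. All intermediate parameter sets are admissible, and each step satisfies condition (c) of Theorem 2.2 in every rank. Now use (1.1).

For (ii), we may assume that some parameter is nonzero. Let $\eta$ be the least modulus of a nonzero parameter. The function $F$ in (4.1) is $n$-positive and meromorphic. Its order of pole at $1/z$ is

$$
o(z)=\#\{k:z\in a_kq^{\mathbb N}\}-\#\{k:z\in a_k'q^{\mathbb N}\},
$$

so that

$$
o(z)-o(z/q)=\#\{k:a_k=z\}-\#\{k:a_k'=z\}.\tag{4.3}
$$

Suppose that $F$ has a pole in the disc $|\xi|\le1/\eta$. Its Taylor coefficients are nonnegative, so by Pringsheim's theorem its radius of convergence $1/\alpha$ is a pole, and $\alpha\ge\eta$. Then $o(\alpha)>0\ge o(\alpha/q)$, and (4.3) shows that $\alpha=a_k$ for some $k$. Replace this $a_k$ by $t\alpha$. By Lemma 4.2 the new function $F$ is $(n-1)$-positive.

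We repeat this step, keeping $\eta$ fixed, as long as there is a pole in the disc. An entry that has been replaced $L$ times is smaller than $\eta$ and is not chosen again. So there are at most $n_+L\le n-1$ steps, and Lemma 4.2 is applicable at each of them. We end with a $1$-positive function $F$ that has no pole in $|\xi|\le1/\eta$. It satisfies $F\ge1$ on $[0,1/\eta]$. For the final parameters we therefore have

$$
o(z)=0\quad(z\ge\eta),\qquad o(z)\le0\quad(z\le-\eta).
$$

By (4.3), the first condition says that the positive entries of $\mathbf a'$ coincide, with multiplicities, with those final entries of $\mathbf a$ that are at least $\eta$. This matches each positive entry of $\mathbf a'$ with its own original entry $a_k>0$, in such a way that it lies in $a_kt^{\mathbb N}$.

The negative entries have not been changed. On each negative orbit $zq^{\mathbb Z}$, list the entries of $\mathbf a$ and of $\mathbf a'$ by decreasing modulus. The second condition says that if $\mathbf a$ has a $j$th entry there, then so does $\mathbf a'$, and its modulus is at least as large. This matches each negative $a_k$ with its own entry of $\mathbf a'$ in $a_kq^{-\mathbb N}$.

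The unmatched entries of $\mathbf a$ are nonnegative, those of $\mathbf a'$ are nonpositive, and they are equal in number. We match them arbitrarily. Thus $\mathbf a'$ descends from $\mathbf a$.

For (iii), the function $F$ in (4.1) is $n$-positive for every $n$. Matveev's theorem [14] states that such a series has the form

$$
e^{\gamma\xi}\prod_j\frac{(t\alpha_j\xi)_\infty}{(\alpha_j\xi)_\infty}\prod_j(1+\beta_j\xi),
$$

with $\gamma,\alpha_j,\beta_j\ge0$ and $\sum(\alpha_j+\beta_j)<\infty$. In particular, $o(z)=0$ for non-real $z$. By (4.3) the non-real entries of $\mathbf a$ and $\mathbf a'$ coincide, and they cancel from $F$. The argument for (ii) used only the $n$-positivity of $F$, so it applies to the remaining real entries. ∎

## 5. The dual transmutation kernel

In this section we prove Theorem 2.3. For $a\ne0$, define a linear operator on $\mathcal A_n$ by

$$
\mathcal T_r^{a,b}\,I_\mu(\cdot\,;a)=r^{|\mu|}\frac{(\tau ab)_\mu}{(\tau abr^2)_\mu}\,I_\mu(\cdot\,;ar).\tag{5.1}
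$$

The products $abcd$, $ac$ and $ad$ are unchanged under $(a,b,c,d)\mapsto(ar,br,c/r,d/r)$. Applying (5.1) to (3.4), we therefore find

$$
\mathcal T_r^{a,b}K_\lambda(\cdot\,;a,b,c,d)=r^{|\lambda|}\frac{(\tau ab)_\lambda}{(\tau abr^2)_\lambda}\,K_\lambda(\cdot\,;ar,br,c/r,d/r).\tag{5.2}
$$

The case $c=d=0$ defines the operator also for $a=0$, and (5.2) remains valid by continuity. It gives the product formula $\mathcal T_s^{ar,br}\mathcal T_r^{a,b}=\mathcal T_{rs}^{a,b}$. Formula (2.1) says that $f\mapsto\mathcal T_r^{a,b}f(x)$ is integration against $\Pi_r^{a,b}(x,\cdot)$.

**Lemma 5.1.** *For $|ab|<1$ and $v\ne0$,*

$$
K_\lambda^{(n)}(x',v;a,b,v,1/v)=K_\lambda^{(n-1)}(x';a,b,tv,t/v),
$$

*where the right side is $0$ if $\lambda_n>0$.*

*Proof.* Use (3.4) with $v$ as the distinguished parameter. At $x_n=v$ only the terms with $\mu_n=0$ survive, and $I_\mu^{(n)}(x',v;v)=I_\mu^{(n-1)}(x';tv)$. Each term contains the factor $(\tau)_{\lambda/\mu}$, which vanishes if $\lambda_n>0$.

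If $\lambda_n=0$, the sum agrees term by term with (3.4) in rank $n-1$, taken with $tv$ as the distinguished parameter. This follows from (3.2), from $\Gamma^{(n)}_\mu(\sigma)=\Gamma^{(n-1)}_\mu(t^2\sigma)$, and from the following consequence of (1.2):

$$
(\tau)_\mu\,P_\mu(1,t^{-1},\dots,t^{1-n})=t^{-|\mu|}(t\tau)_\mu\,P_\mu(1,t^{-1},\dots,t^{2-n}).\qquad∎
$$

Let $\mathbf u=(u_1,\dots,u_4)$ be admissible and let $z\in\mathbb T^{n-1}$. We denote by $G_{\mathbf u}(z,dy)$ the probability measure on $\mathbb T^n$ whose density is proportional to the nonnegative weight

$$
\prod_{i<j}(y_i^{\pm1}y_j^{\pm1})_\infty\prod_{i=1}^n
\frac{(y_i^{\pm2})_\infty}{\prod_{k=1}^4(u_ky_i^{\pm1})_\infty\prod_{j=1}^{n-1}(t^{1/2}z_j^{\pm1}y_i^{\pm1})_\infty}.
$$

The normalising constant is Gustafson's integral [9]. Rains [18] proved, for the operator that he denotes by $I_t^{-(n)}$, that

$$
\int K^{(n)}_\lambda(y;\mathbf u)\,G_{\mathbf u}(z,dy)
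=t^{|\lambda|/2}\,\frac{(\tau\sigma/t)_\lambda}{(\tau\sigma)_\lambda}\,K_\lambda^{(n-1)}(z;t^{1/2}\mathbf u),\qquad\sigma=u_1u_2u_3u_4.\tag{5.3}
$$

The right side is again $0$ if $\lambda_n>0$.

*Proof of Theorem 2.3.* (i) For $r=1$ we take the point mass at $x$. Let $r<1$, write $x=(x',v)$, and put $\mathbf u=(a,b,rv,r/v)$. This is admissible because $|v|=1$. For $n=1$ we take the measure $G_{\mathbf u}$. For $n\ge2$ we have $r^2/t\in\mathcal W_{n-1}$, and by induction we can define the probability measure

$$
\Pi_r^{a,b}(x,dy)=\int_{\mathbb T^{n-1}}\Pi_{r/\sqrt t}^{\sqrt t\,a,\,\sqrt t\,b}(x',dz)\;G_{\mathbf u}(z,dy).\tag{5.4}
$$

It suffices to check that this measure represents $f\mapsto\mathcal T_r^{a,b}f(x)$ on one basis of $\mathcal A_n$. We choose the basis $K_\lambda(\cdot\,;\mathbf u)$, which depends on $v$.

If $\lambda_n>0$, the integral vanishes by (5.3), and $\mathcal T_r^{a,b}K_\lambda(x)$ vanishes by (5.2) and Lemma 5.1. If $\lambda_n=0$, then by (5.3) and by (2.1) in rank $n-1$ the integral equals

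$$
t^{|\lambda|/2}\frac{(\tau abr^2/t)_\lambda}{(\tau abr^2)_\lambda}\cdot
\Bigl(\frac r{\sqrt t}\Bigr)^{|\lambda|}\frac{(\tau ab)_\lambda}{(\tau abr^2/t)_\lambda}\,
K_\lambda^{(n-1)}(x';ar,br,tv,t/v).
$$

By Lemma 5.1 this is the right side of (5.2) at $x$, with $c=rv$ and $d=r/v$.

(ii) Put $Z_i=2-y_i-y_i^{-1}$, so that $0\le Z_i\le4$ on the torus. By (3.1), the polynomials $I_{1^k}(y;s)$, $0\le k\le n$, span the same space as the elementary symmetric polynomials $e_k(Z)$. They tend to $(-1)^ke_k(Z)$ as $q,t,s\to1$. With $\gamma=1+(n-1)\theta$, formula (5.1) therefore gives

$$
\lim_{q\to1}\mathcal T_r^{a,b}\,e_k(Z)=e_k(Z)\prod_{i=0}^{k-1}\frac{\gamma-i\theta}{\gamma+h-i\theta}.
$$

The function $f=e_j(4-Z_1,\dots,4-Z_n)$ is nonnegative on $\mathbb T^n$. At $x=(-1,\dots,-1)$ all $Z_i$ equal $4$, and the Chu–Vandermonde sum gives

$$
\lim_{q\to1}\mathcal T_r^{a,b}f(x)=4^j\binom nj\sum_{k=0}^j(-1)^k\binom jk\prod_{i=0}^{k-1}\frac{\gamma-i\theta}{\gamma+h-i\theta}
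=4^j\binom nj\prod_{i=0}^{j-1}\frac{h-i\theta}{\gamma+h-i\theta}.
$$

This is negative for $j=\lfloor h/\theta\rfloor+2$, which is at most $n$. ∎

*Remark.* For $t=q$ and $a=b=0$, the polynomials $K_\lambda$ are determinants of continuous $q$-Hermite polynomials divided by a Vandermonde determinant. Theorem 2.3(i) then says that their Poisson kernel $(r^2)_\infty/(rx^{\pm1}y^{\pm1})_\infty$, as a function of $x+x^{-1}$ and $y+y^{-1}$ in $[-2,2]$, is totally nonnegative of order $n$ when $r<1$ and $r^2\in\mathcal W_n$.

## 6. Little $q$-Jacobi functions

We first check that (2.2) converges. For $z$ in a compact subset of $(\mathbb C\setminus\{0\})^n$, formula (3.1) gives

$$
|I_\mu(z;a)|\le c^{|\mu|}\,P_\mu(1,\dots,1)\prod_{(i,j)\in\mu}q^{1-j}
$$

for some constant $c$. Since $P_\mu$ has nonnegative coefficients, we have $P_\mu(1,\dots,1)\le P_\mu(t^{-\delta})$. The remaining factors in the denominators of (2.2) are at least $(1-q)^{|\mu|}(1-ab)^{|\mu|}$, and $P_\mu(1,\dots,1)$ grows at most exponentially in $|\mu|$. So the series converges absolutely for small $x$, uniformly for such $z$.

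*Proof of Theorem 2.4.* Part (ii) follows by integrating (2.2) term by term, using (5.1) and Theorem 2.3(i).

For (i), note that $E_{\nu\lambda}(u)$ vanishes unless $\nu_i\ge\lambda_i$ for all $i$, and that it is invariant under adding $1^n$ to both indices. For partitions it equals $Q_{\nu/\lambda}[1,u]$, by (1.3). So Lemma 3.4 and Theorem 2.2 show that $W\ge0$ if and only if $u\in\mathcal W_n$.

Next write

$$
\frac{(u\xi)_\infty}{(\xi)_\infty}=\prod_{j\ge0}(1-uq^j\xi)\,\frac{(t^{j+1}\xi)_\infty}{(t^j\xi)_\infty}.
$$

The two Pieri rules show that $|E_{\nu\lambda}(u)|\le E_{\nu\lambda}(-u)$, where $E(-u)$ is defined by the same formula (2.3). Hence the expansion in (2.3) converges absolutely for $0<x_i<1$.

Evaluate this expansion at $x=abq^\mu t^\delta$, where $\mu$ is a partition, and use Macdonald's symmetry [13, VI.6],

$$
\frac{P_\nu(q^\mu t^\delta)}{P_\nu(t^\delta)}=\frac{P_\mu(q^\nu t^\delta)}{P_\mu(t^\delta)},
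$$

which extends to all weakly decreasing $\nu\in\mathbb Z^n$ by homogeneity. The result is

$$
\sum_\nu W_{\lambda\nu}\,P_\mu(x_\nu)=\frac{(\tau ab)_\mu}{(\tau abu)_\mu}\,P_\mu(x_\lambda).\tag{6.1}
$$

The case $\mu=0$ shows that the rows of $W$ sum to $1$. Finally, apply (6.1) to each term of (2.2). The summations may be interchanged, because $\sum_\nu|W_{\lambda\nu}|<\infty$ and $0\le P_\mu(x_\nu)\le P_\mu(x_\lambda)$ whenever $W_{\lambda\nu}\ne0$. The resulting series is $\phi_z(x_\lambda/u;a,bu)$. ∎
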